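\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand\Nat{\mathbf{N}}
\newcommand\RCA{\mathsf{RCA}}
\newcommand\ACA{\mathsf{ACA}}
\newcommand\HT{\mathsf{HT}}
\newcommand{\rg}{\mathrm{rg}}

\title{A short proof of the lower bound for Hindman's Theorem\\
restricted to sums of at most two terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hindman's Finite Sums Theorem remains logically strong when only sums of one or two
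terms are required to have the same colour. Carlucci, Ko{\l}odziejczyk, Lepore and
Zdanowski showed that this restriction, with four colours, implies $\ACA_0$ over
$\RCA_0$. Their proof uses one colouring to make the solution set sparse and another
to code information into it. We give a direct proof based on a single count of
residues, with no thinning of the solution set and no passage through finite unions.
The proof also gives a stronger result: three colours suffice.
\end{abstract}

\section{Introduction and motivation}\label{sec:intro}

Hindman's Finite Sums Theorem~\cite{Hin:74}, abbreviated $\HT$, states that for any
finite colouring of the set $\Nat$ of positive integers there is an infinite set whose
non-empty sums of distinct elements all receive one colour. We write
$\HT^{\leq n}_\ell$ for the version with $\ell$ colours in which only sums of at most
$n$ terms are considered.

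Already the case $n=2$ is poorly understood. Hindman, Leader and
Strauss~\cite[Question 12]{HLS:03} asked whether it can be established by a method that
falls short of proving all of $\HT$. Reverse mathematics (see~\cite{Sim:09}) offers a
way of measuring the difference, by asking which set existence axioms each statement
implies over the base theory $\RCA_0$.

Blass, Hirst and Simpson~\cite{BHS:87} proved that $\HT$ implies the system $\ACA_0$ of
arithmetical comprehension and is provable in the stronger system $\ACA_0^+$
(see~\cite{LP:26} for recent work on this gap). Dzhafarov, Jockusch, Solomon and
Westrick~\cite{DJSW:17} obtained the same lower bound for $\HT^{\leq 3}_3$. Carlucci,
Ko{\l}odziejczyk, Lepore and Zdanowski then reached sums of two terms. Their main
theorem~\cite[Theorem 6]{CKLZ:20} is the following.
\begin{quote}
$\HT^{\leq 2}_4$ implies $\ACA_0$ over $\RCA_0$.
\end{quote}
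Its proof has two stages. In the first, the number of colours is doubled in order to
record the lowest non-zero ternary digit. This allows a solution to be thinned to an
\emph{apart} set, that is, one whose elements have their non-zero digits in successive
blocks. The result is then carried from base $3$ to base $2$ by way of the Finite
Unions Theorem. In the second stage, the range of an injection $f$ is coded into an
apart solution by the parity of the number of certain ``important'' digits. One can
avoid the change of base by doing the coding in base $3$, but the argument still rests
on two unrelated colourings and their product.

We replace both stages by one formula. For $u$ odd, the number $2^ku$ gets the colour
\[
k+\bigl(\text{the number of residues $u\bmod 2^t$, with $f(t)\leq k$, other than $u$ itself}\bigr)
\pmod 3 .
\]
The proof consists of a two-line lemma about this formula, applied to two kinds of
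sums. Adding to $2^ku$ a number that is $2$-adically close to it moves the colour by $1$
or $2$, when both numbers are large. So a solution contains multiples of every power
of $2$. Adding to $2^ku$ a multiple of a high power of $2$ moves the colour by $1$,
unless $2^t\leq u$ whenever $f(t)\leq k$. So a solution tells us how far to search for
values of $f$. The conclusion is that $\HT^{\leq 2}_3$ implies $\ACA_0$. This contains
the lower bounds for both $\HT^{\leq 2}_4$ and $\HT^{\leq 3}_3$, and to our knowledge it
is new.

Several ingredients come from earlier work. Coding by a count of gaps between digits is
due to~\cite{BHS:87}. Our count of residues is the count of important digits
from~\cite[Proposition 5]{CKLZ:20}, rewritten and applied to the odd part of a number,
and Claim~\ref{cl:bound} below corresponds to the claim in that proof. Using the
eventual stabilization of a colouring to force divisibility goes back
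to~\cite[Theorem 2.1]{DJSW:17}. Two pieces of information are also overlaid in three
colours in~\cite[Theorem 3.3]{DJSW:17}, by a base $7$ argument that uses sums of three
terms. The new observation here is that the coding count, taken on the odd part, grows
by at most one under doubling. Once $k$ is added to it, it therefore forces divisibility
as well, and the first stage of~\cite{CKLZ:20} is no longer needed.

Section~\ref{sec:col} defines the colouring and proves the lemma, and
Section~\ref{sec:aca} proves the theorem. The rest of the paper is not needed for the
proof: Section~\ref{sec:two} explains what happens with two colours, and
Section~\ref{sec:conclusion} records the question that remains.

\section{Hindman's Theorem and residues}\label{sec:col}

\begin{definition}[Hindman's Theorem for sums of at most two terms]
A \emph{solution} for a colouring $c\colon\Nat\to\ell$ is an infinite set
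$H\subseteq\Nat$ such that $c(x)=c(y)=c(x+y)$ for all distinct $x,y\in H$. The principle
$\HT^{\leq 2}_\ell$ says that every $c\colon\Nat\to\ell$ has a solution.
\end{definition}

We work in $\RCA_0$. The only result we quote is that, over $\RCA_0$, the system
$\ACA_0$ is equivalent to the statement that the range of every injection
$f\colon\Nat\to\Nat$ exists~\cite[Lemma III.1.3]{Sim:09}.

Fix such an $f$. For $k\geq 0$ and $u\in\Nat$ put
\[
T_k:=\{t : f(t)\leq k\},\qquad R_k(u):=\{u\bmod 2^t : t\in T_k\}.
\]
Since $f$ is injective, $T_{k+1}$ is $T_k$ together with at most one more element. Also,
each $T_k$ is bounded: otherwise $\Sigma^0_1$-induction would give $k+1$ distinct
elements of $T_k$, against the finite pigeonhole principle.

\begin{definition}[Residue colouring]\label{def:col}
For $k\geq 0$ and $u$ odd, let
\[
c(2^ku):=\bigl(k+|R_k(u)\setminus\{u\}|\bigr)\bmod 3 .
\]
\end{definition}

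We have $u\bmod 2^t\neq u$ exactly when $2^t\leq u$, so only these $t$ need to be
inspected to evaluate $c(2^ku)$. Thus $c$ is primitive recursive in $f$ and exists in
$\RCA_0$.

\begin{lemma}[$\RCA_0$]\label{lem:res}
Let $m\in\Nat$ be an upper bound for $T_k$ and let $u$ be odd. If $w>2^m$ and
$w\equiv u\pmod{2^m}$, then $c(2^kw)\equiv k+|R_k(u)|\pmod 3$.
\end{lemma}

\begin{proof}
The number $w$ is odd, and for each $t\in T_k$ we have
$w\bmod 2^t=u\bmod 2^t<2^m<w$. Hence $R_k(w)\setminus\{w\}=R_k(u)$.
\end{proof}

\section{Bounded Hindman vs.\ arithmetical comprehension}\label{sec:aca}

\begin{theorem}\label{thm:main}
$\HT^{\leq 2}_3$ implies $\ACA_0$ over $\RCA_0$.
\end{theorem}

\begin{proof}
Given an injection $f$, let $H$ be a solution for the colouring $c$ of
Definition~\ref{def:col}. We show that $\rg(f)$ exists.

\begin{claim}\label{cl:div}
For every $n\in\Nat$, some element of $H$ is divisible by $2^n$.
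\end{claim}

\noindent Suppose this fails for $n$, and let $m\in\Nat$ bound $T_n$. By the finite
pigeonhole principle there are distinct $x,y\in H$ that are larger than $2^{n+m}$ and
congruent modulo $2^{n+m}$. As $2^n$ divides neither, we can write $x=2^ku$ and $y=2^kv$
with $k<n$, where $u,v>2^m$ are odd and congruent modulo $2^{m+1}$. Then
$x+y=2^{k+1}w$, where $w=(u+v)/2$ is larger than $2^m$ and congruent to $u$ modulo
$2^m$. Lemma~\ref{lem:res}, applied to $2^{k+1}w$ and to $2^ku$, gives
\[
c(x+y)-c(x)\equiv 1+|R_{k+1}(u)|-|R_k(u)| \pmod 3 .
\]
The right-hand side is $1$ or $2$, because $T_{k+1}$ adds at most one element to $T_k$.
This contradicts $c(x+y)=c(x)$.

\begin{claim}\label{cl:bound}
If $x=2^ku\in H$ with $u$ odd, then $2^t\leq u$ for every $t\in T_k$.
\end{claim}

\noindent Let $m\in\Nat$ bound $T_k$. By Claim~\ref{cl:div} some $y\in H$ is divisible by
$2^{k+m}$; in particular $y\neq x$. Lemma~\ref{lem:res} with $w=u+y/2^k$ gives
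\[
k+|R_k(u)|\equiv c(x+y)=c(x)\equiv k+|R_k(u)\setminus\{u\}| \pmod 3 .
\]
Hence $u\notin R_k(u)$, which is what the claim says.

\medskip
Now, given $n\in\Nat$, search for the least $x\in H$ divisible by $2^n$. The search ends
by Claim~\ref{cl:div}, and by Claim~\ref{cl:bound} we have $n\in\rg(f)$ if and only if
$f(t)=n$ for some $t<x$. So $\rg(f)$ exists by $\Delta^0_1$-comprehension.
\end{proof}

Since a $3$-colouring is also a $4$-colouring, we obtain the main theorem
of~\cite{CKLZ:20}.

\begin{corollary}\label{cor:four}
$\HT^{\leq 2}_4$ implies $\ACA_0$ over $\RCA_0$.
\end{corollary}

If $f$ is a computable enumeration of the Halting Set, the same proof gives a computable
$3$-colouring all of whose solutions compute $\emptyset'$.

\section{Two colours}\label{sec:two}

\subsection{With apartness}

Call $H$ \emph{apart} if, whenever $x<y$ are in $H$, every exponent in the binary
expansion of $x$ is smaller than every exponent in that of $y$. The principle
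$\HT^{\leq 2}_2$ \emph{with apartness} asks for an apart solution. Our argument also
yields the known lower bound for this principle.

\begin{proposition}[{\cite[Proposition 5]{CKLZ:20}}]\label{prop:apart}
$\HT^{\leq 2}_2$ with apartness implies $\ACA_0$ over $\RCA_0$.
\end{proposition}

\begin{proof}
Replace the modulus $3$ by $2$ in Definition~\ref{def:col}. Claim~\ref{cl:div} holds for
any infinite apart set, since its $(n+1)$-th element is divisible by $2^n$. The proof
of Lemma~\ref{lem:res} and the rest of the proof of Theorem~\ref{thm:main} are valid
modulo $2$.
\end{proof}

\subsection{Without apartness}

Call a colouring $c$ \emph{levelwise periodic} if for each $k\geq 0$ there is
$m_k\in\Nat$ such that, for odd $w>2^{m_k}$, the colour $c(2^kw)$ depends only on
$w\bmod 2^{m_k}$. Lemma~\ref{lem:res} shows that our colouring has this property. Among
such colourings, three colours are optimal.

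\begin{proposition}\label{prop:opt}
Every computable levelwise periodic $c\colon\Nat\to 2$ has a computable solution.
\end{proposition}

\begin{proof}
For $u$ odd, let $d(k,u)$ be the common colour of the numbers $2^kw$ with $w>2^{m_k}$
and $w\equiv u\pmod{2^{m_k}}$. If $d(k+1,u)=d(k,u)$ for some $k$ and $u$, then
$\{2^k(u+j2^{m+1}) : j\in\Nat\}$ is a solution, where $m=\max(m_k,m_{k+1})$.

Otherwise $d(k,u)\equiv k+d(0,u)\pmod 2$ for all $k$ and $u$. As $d(0,u)$ is periodic in
$u$, the function $d$ is computable, and so is the set
\[
G:=\{2^ku : u\text{ is odd and }c(2^ku)=d(k,u)=0\}.
\]
For each of the infinitely many $k$ with $d(k,1)=0$ we have $2^k(1+2^{m_k})\in G$, so
$G$ contains multiples of every power of $2$. Moreover, if $x=2^ku\in G$ with $u$ odd
and $2^{k+m_k}$ divides $y$, then $c(x+y)=d(k,u)=0$. Hence for every finite
$F\subseteq G$ there is $y\in G$, larger than all elements of $F$, with $c(x+y)=0$ for
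all $x\in F$. Repeatedly adjoining the least such $y$ produces a computable solution.
\end{proof}

\section{Conclusion and an open question}\label{sec:conclusion}

Table~\ref{table:results} places the above results among the known lower bounds.

\begin{table}[ht]
\centering
\caption{Principles that imply $\ACA_0$ over $\RCA_0$.}\label{table:results}
\smallskip
\begin{tabular}{l||c|c}
\hline
Principle & Earlier proof & This paper\\
\hline\hline
$\HT$ & \cite{BHS:87} & from Theorem~\ref{thm:main}\\
$\HT^{\leq 3}_3$ & \cite{DJSW:17} & from Theorem~\ref{thm:main}\\
$\HT^{\leq 2}_4$ & \cite{CKLZ:20} & Corollary~\ref{cor:four}\\
$\HT^{\leq 2}_3$ & -- & Theorem~\ref{thm:main}\\
$\HT^{\leq 2}_2$ with apartness & \cite{CKLZ:20} & Proposition~\ref{prop:apart}\\
\hline
\end{tabular}
\end{table}

Among the principles $\HT^{\leq 2}_\ell$ with $\ell\geq 2$, only the case $\ell=2$ is
left. It was raised in~\cite[Section 4]{DJSW:17}, and we do not settle it.

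\begin{question}
Does $\HT^{\leq 2}_2$ imply $\ACA_0$ over $\RCA_0$?
\end{question}

By Proposition~\ref{prop:opt}, a computable $2$-colouring all of whose solutions compute
$\emptyset'$ could not be levelwise periodic, and so would have to be of a different
kind from the colouring used here.

\end{document}
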